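\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dd}{d^{\dagger}}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{Translation lengths on the fine curve graph\\ and rotation sets in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
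\maketitle

\begin{abstract}
Let $f$ be a homeomorphism isotopic to the identity of a closed orientable surface of genus at least $2$, and let $|f|$ be its asymptotic translation length on the fine curve graph. Let $W(f)$ be the infimum, over finite covers, of the degree times the lattice width of the homological rotation set of the lift of $f$. We show that:
\begin{itemize}
\item $\frac14W(f)\le |f|\le W(f)$;
\item these are the best constants that hold in all genera;
\item double covers suffice to determine $\min(1,|f|)$ up to a universal factor.
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:intro}

Throughout, $S$ is a closed connected orientable surface of genus $g\ge2$, and $\Homeo_0(S)$ is the group of its homeomorphisms that are isotopic to the identity. A \emph{curve} is a non-contractible simple closed curve.

\begin{definition}[Bowden, Hensel and Webb \cite{BHW}]
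The \emph{fine curve graph} $C^\dagger(S)$ has one vertex for each curve of $S$, and joins two curves when they do not meet. We write $\dd$ for its distance. The \emph{asymptotic translation length} of a homeomorphism $f$ is
\[|f|=\lim_{n\to+\infty}\frac1n\,\dd\big(\alpha,f^n(\alpha)\big),\]
where $\alpha$ is any curve. One says that $f$ \emph{acts hyperbolically} if $|f|>0$.
\end{definition}

On the torus, Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW} proved that a homeomorphism isotopic to the identity acts hyperbolically exactly when its rotation set has nonempty interior. They also bounded the area of this set from below in terms of $|f|$. The criterion in higher genus is due to Guih\'eneuf and Militon.

\begin{theorem}[\cite{GM}]\label{Th:GM}
For $f\in\Homeo_0(S)$, one has $|f|>0$ if and only if the ergodic homological rotation set of $f$ has nonempty interior, if and only if $f$ is isotopic to a pseudo-Anosov map relative to a finite invariant set.
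\end{theorem}

This theorem tells when $|f|$ vanishes. Its proof also bounds $|f|$ from above by the width of the rotation set in rational directions, but it gives no lower bound in terms of rotation sets. Our aim is to recover the size of $|f|$ from rotation sets.

We denote by $\rho(f)\subset H_1(S,\R)$ the classical homological rotation set, recalled in Section~\ref{Sec:prelim}. If $\hat S\to S$ is a cover, an isotopy from the identity to $f$ lifts to $\hat S$, and we denote by $\hat f$ its endpoint.

\begin{definition}
The \emph{lattice width} of $f\in\Homeo_0(S)$ is
\[w(f)=\inf_{\omega\in H^1(S,\Z)\setminus\{0\}}\Big(\max_{\rho(f)}\omega-\min_{\rho(f)}\omega\Big).\]
Its \emph{virtual width} is
\[W(f)=\inf_{\hat S\to S}\ \deg(\hat S\to S)\cdot w(\hat f),\]
where $\hat S$ ranges over the connected finite covers of $S$. We write $W_2(f)$ for the same infimum over covers of degree at most $2$.
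\end{definition}

\begin{thm}\label{ThA}
Every $f\in\Homeo_0(S)$ satisfies
\[\tfrac14\,W(f)\le|f|\le W(f).\]
In every genus $g\ge2$, there is an $f$ with $|f|=W(f)=1$, and there is an $f$ with $0<|f|\le\frac{g}{4g-2}W(f)$.
\end{thm}

So the upper bound is attained in every genus, and $\frac14$ is the best lower constant that does not depend on the genus. For a fixed genus we only locate the best lower constant in $[\frac14,\frac g{4g-2}]$.

For small translation lengths, finitely many covers are enough.

\begin{thm}\label{ThB}
There is a constant $\kappa>0$, independent of $S$, such that every $f\in\Homeo_0(S)$ satisfies
\[\kappa\min\big(1,W_2(f)\big)\le|f|\le W_2(f).\]
\end{thm}

We do not optimise $\kappa$. As a consequence, hyperbolicity can be read on classical rotation sets.

\begin{corollary}\label{Cor}
The conditions of Theorem~\ref{Th:GM} hold if and only if, for every connected double cover of $S$, the set $\rho(\hat f)$ lies in no affine hyperplane.
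\end{corollary}

\begin{example}
Covers cannot be dispensed with. The introduction of \cite{GM} describes a homeomorphism in genus $2$ with $|f|=0$ whose set $\rho(f)$ has nonempty interior. It satisfies $w(f)>0$ and $W(f)=W_2(f)=0$.
\end{example}

Several recent works deal with the number $|f|$. On the torus, Hensel and Le Roux \cite{HL} show that the attracting boundary point of a hyperbolic $f$ determines $\rho(f)/|f|$ up to translation. Fanoni, Hensel and Le Roux \cite{FHL} compare $|f|$ with translation lengths on curve graphs of punctured surfaces. Garc\'ia-Sassi and Tal \cite{GT} construct a factor of a hyperbolic $f$ with the same translation length and the same rotation set. To our knowledge, no lower bound for $|f|$ by rotation sets was available in higher genus.

Some of our tools have earlier sources. Measuring a rotation set by its widths in rational directions comes from the torus case, and the double cover dual to two disjoint curves appears in the last case of the proof in \cite{GM}. Hempel \cite{Hempel} used towers of double covers to make two curves disjoint; we need a cover whose degree is linear in their distance. The converse question, how much a cover shrinks distances in the classical curve graph, was studied by Rafi and Schleimer \cite{RS} and by Aougab, Patel and Taylor \cite{APT}. We do not use their estimates.

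\subsection*{Plan of the proof}

Section~\ref{Sec:prelim} attaches a cover to any path of curves. In Section~\ref{Sec:lower} we show that the rotation set is thin in such a cover, which gives $W(f)\le4|f|$.

The inequality $|f|\le W(f)$ is the hardest one. Section~\ref{Sec:upper} reduces it to a statement about two curves, which is proved in Section~\ref{Sec:labels}. We count the sheets of a cyclic cover that lie below a lifted curve, and we show that this count can be lowered at an average cost of two edges of $C^\dagger(S)$ per sheet.

Theorem~\ref{ThB} and Corollary~\ref{Cor} are proved in Section~\ref{Sec:double}. The examples of Theorem~\ref{ThA} are in Section~\ref{Sec:examples}. Theorem~\ref{Th:GM} is not used in the proofs of Theorems~\ref{ThA} and~\ref{ThB}.

\section{Some facts about rotation sets and covers}\label{Sec:prelim}

Fix $f\in\Homeo_0(S)$ and an isotopy from the identity to $f$. Close up the trajectory from $x$ to $f^n(x)$ by a path of bounded length, and divide the resulting homology class by $n$. The set $\rho(f)$ consists of the limits of such classes, with $x$ varying and $n\to+\infty$.

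Let $\hat S\to S$ be a connected finite cover and $\omega\in H^1(\hat S,\Z)$. We denote by $I(\omega)$ the smallest interval containing $\omega(\rho(\hat f))$. The class $\omega$ defines a $\Z$-cover $Y\to\hat S$ with generator $T$, and $Y$ is connected when $\omega$ is primitive. The lift of $f$ to $Y$ is still denoted by $\hat f$; it commutes with $T$. A \emph{height} is a function $u:Y\to\R$ that is bounded on compact sets and satisfies $u\circ T=u+1$. For any height, the definition of $\rho(\hat f)$ gives
\begin{equation}\label{Eq:interval}
I(\omega)=\Big[\lim_n\tfrac1n\inf(u\circ\hat f^n-u),\ \lim_n\tfrac1n\sup(u\circ\hat f^n-u)\Big].
\end{equation}
In particular, replacing $f$ by $f^N$ multiplies $I(\omega)$ by $N$.

We give $S$ a hyperbolic metric, and denote by $\tilde f$ the lift of $f$ to the universal cover $\tilde S$.

\begin{lemma}\label{Lem:link}
Let $U$ be a connected subsurface of a cover of $S$, containing two curves that cross exactly once. Then every component $C$ of the preimage of $U$ in $\tilde S$ meets $\tilde f^n(C)$, for every $n$.
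\end{lemma}

\begin{proof}
The set $C$ contains lifts of the two curves whose endpoints are linked on the circle at infinity. As $\tilde f^n$ is at bounded distance from the identity, the image of the first lift has the same endpoints. Hence it meets the second lift.
\end{proof}

Two nonseparating curves are joined by a geodesic of $C^\dagger(S)$ made of nonseparating curves. Indeed, if an interior vertex of a geodesic separates $S$, its two neighbours meet, so they lie on the same side of it. It can then be replaced by a nonseparating curve on the other side.

\begin{definition}
Let $(c_i)_{i\in\Z}$ be a sequence taking finitely many values, each a nonseparating curve or the empty set, with $c_i\cap c_{i+1}=\emptyset$. \emph{Sheet $i$} is a copy of $S$ cut along $c_{i-1}\cup c_i$. Glue sheets $i$ and $i+1$ crosswise along $c_i$, the left side in each being glued to the right side in the other. The result $p:Y\to S$ is the \emph{chain cover} of the sequence.
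\end{definition}

This is a covering map, because the curves through a given point have pairwise non-consecutive indices. It may be disconnected. We will use three properties.
\begin{enumerate}
\item If $c_i\ne\emptyset$, the union $Y_i$ of the sheets of index at most $i$ is bounded by two lifts of $c_i$.
\item If $c_i,\dots,c_j$ are nonempty, some path in $Y$ crosses $\partial Y_i,\dots,\partial Y_j$ in turn. Indeed, after crossing $c_l$ one can reach $c_{l+1}$ inside the connected set $S\setminus c_l$.
\item Suppose that the sequence is $N$-periodic with no empty term, and let $T$ be the shift by $N$ sheets. Then $Y/T\to S$ has degree $N$. By the second property, $Y$ has a noncompact component. So $Y\to Y/T$ defines a nonzero class on some component of $Y/T$, and the sheet number divided by $N$ is a height for this class.
\end{enumerate}

\section{Short translations have thin rotation sets in a cover}\label{Sec:lower}

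\begin{proposition}\label{Prop:lower}
Let $\alpha$ be a nonseparating curve, $n\ge1$ and $k\ge2$, with $\dd(\alpha,f^n(\alpha))\le k$. Then some connected cover of degree at most $2k$ carries a nonzero integral class $\omega$ with $I(\omega)\subset[-1/n,1/n]$.
\end{proposition}

This gives $W(f)\le4k/n$. Letting $n\to+\infty$, we obtain $W(f)\le4|f|$.

\begin{proof}
Decreasing $k$ if necessary, take a path $c_0=\alpha,\dots,c_k=f^n(\alpha)$ of nonseparating curves with $k\ge1$. Extend it to a $2k$-periodic sequence by setting $c_{-i}=c_i$, and let $p:Y\to S$ be its chain cover. We have
\[Y_0\subset Y_k\subset Y_{2k}=T(Y_0).\]
The boundaries of $Y_0$ and $Y_{2k}$ lie over $\alpha$, and the boundary of $Y_k$ lies over $f^n(\alpha)$.

Let $C$ be a component of $p^{-1}(S\setminus\alpha)$. The connected set $\hat f^n(C)$ avoids $\partial Y_k$, so it is either contained in $Y_k$ or disjoint from it. It also meets $C$, by Lemma~\ref{Lem:link} applied to $U=S\setminus\alpha$. Hence $\hat f^n(C)\subset Y_k$ if $C\subset Y_0$, and $\hat f^n(C)$ is disjoint from $Y_k$ if $C$ is disjoint from $Y_{2k}$. Taking closures, we get $\hat f^n(Y_0)\subset Y_k\subset\hat f^n(Y_{2k})$, and so
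\[T^{-1}(Y_0)\subset\hat f^n(Y_0)\subset T(Y_0).\]
Iterating, $\hat f^{jn}$ changes the height by at most $j+O(1)$. We conclude with \eqref{Eq:interval} and the third property of chain covers.
\end{proof}

\section{Thin rotation sets force short translations}\label{Sec:upper}

Let $\hat S\to S$ be a connected cover of degree $d$, and let $\omega\in H^1(\hat S,\Z)$ be primitive, with $I(\omega)=[a,b]$. To prove $|f|\le W(f)$, it suffices to show that
\begin{equation}\label{Eq:upper}
|f|\le d(b-a).
\end{equation}

Let $p:Y\to S$ be the connected infinite cover defined by $\omega$, and let $u$ be a smooth height. Each fibre $p^{-1}(x)$ consists of $d$ orbits of $T$. Summing $u$ over one point of each orbit defines a smooth map $v:S\to\R/\Z$.

\paragraph{First case:} the map $v$ is not null-homotopic.

This case is a version of the crossing estimates of \cite[Lemma~4.5]{BHMMW} and \cite{GM}. We have $v\circ f^n=v+\phi_n$, where $\phi_n:S\to\R$ is the sum of $u\circ\hat f^n-u$ over the $d$ orbits. By \eqref{Eq:interval}, after adding an integer to $\phi_n$ we have $0<\phi_n<J$ for some integer $J\le nd(b-a)+o(n)$.

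Fix a regular value $t$ of $v$, and set
\[Z_j=\big(v+\tfrac jJ\phi_n\big)^{-1}(t),\qquad 0\le j\le J.\]
Consecutive sets $Z_j$ are compact and disjoint, and $Z_J=f^{-n}(Z_0)$. Every neighbourhood of $Z_j$ contains a curve, since a regular level of a smooth approximation of $v+\frac jJ\phi_n$ is nonzero in homology. So if $\alpha$ is a non-contractible component of $Z_0$, then $\dd(\alpha,f^{-n}(\alpha))\le J$. This proves \eqref{Eq:upper}.

\paragraph{Second case:} the map $v$ lifts to a continuous function $s:S\to\R$.

A \emph{label} at $x\in S$ is a subset $A\subset p^{-1}(x)$ that contains all points where $u$ is sufficiently negative and no point where $u$ is sufficiently large. A \emph{parallel label} over a subset of $S$, or along a path, is a family of labels that is invariant under path lifting. There is no parallel label over the whole of $S$, because $Y$ is connected.

Let $\chi(t)=\max(0,\min(1,-t))$. The \emph{index} of a label $A$ at $x$ is
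\[\ind(A)=\sum_{y\in p^{-1}(x)}\big(\mathbf 1_A(y)-\chi(u(y))\big)-s(x).\]
The sum is finite and equal to $v(x)$ modulo $1$, so the index is an integer. It varies continuously under path lifting, so it is preserved by path lifting, and in particular by $\hat f$. Adding a point to a label increases its index by $1$. The label $\{u\le t\}\cap p^{-1}(x)$ has index $dt+O(1)$, uniformly in $x$ and $t$.

\begin{proposition}\label{Prop:key}
Let $\alpha$ and $\beta$ be smooth transverse curves. Let $\beta^\circ\subset\beta$ be a compact arc containing $\alpha\cap\beta$ in its interior, and let $B$ be a parallel label of index $0$ over $\beta^\circ$. Suppose that the complement in $\alpha$ of one point of $\alpha\setminus\beta$ carries a parallel label of index $m\ge0$, which contains $B$ at every point of $\alpha\cap\beta$. Then
\[\dd(\alpha,\beta)\le2m+\log_2(m+2)+6.\]
\end{proposition}

We postpone the proof to the next section and first deduce \eqref{Eq:upper}. Fix a smooth curve $\alpha$, parametrised by $[0,1]$, and a parallel label $A$ of index $0$ along this path. Then $\hat f^n(A)$ is a parallel label of index $0$ along $f^n\circ\alpha$. By \eqref{Eq:interval}, it is contained in $\{u\le t_n\}$ with $t_n=nb+o(n)$. Comparing indices shows that $b\ge0$.

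Choose a smooth curve $\beta$ that is uniformly close to $f^n\circ\alpha$, disjoint from it and transverse to $\alpha$, with its base point off $\alpha$. Transport $\hat f^n(A)$ to $\beta$, and remove a small open arc around the base point. This gives $\beta^\circ$ and $B$, with $B\subset\{u\le t_n+1\}$.

Cut $\alpha$ at a point off $\beta$. The oscillation of $u$ on the lifts of the resulting arc is bounded by a constant $K$ independent of $n$. Transporting $\{u\le t_n+1+K\}$ along this arc gives a label as in Proposition~\ref{Prop:key}, with $m=ndb+o(n)$. Hence $|f|\le2db$.

The same argument applied to $-\omega$ gives $|f|\le-2da$. The average of these two inequalities is \eqref{Eq:upper}.

\section{Lowering the index of a curve}\label{Sec:labels}

We now prove Proposition~\ref{Prop:key}, keeping its notation. The curves of this section are smooth and transverse to $\beta$, and they avoid the endpoints of $\beta^\circ$. Two transverse curves \emph{fill} if all components of their complement are discs. Curves that do not fill are at distance at most $2$.

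\begin{definition}
A curve $c$ has \emph{type $(m,r)$} if it contains a set of at most $r$ points off $\beta$, called \emph{breaks}, with the following property. Each component of the complement of the breaks in $c$ carries a parallel label of index at most $m$, which contains $B$ wherever that component meets $\beta^\circ$.

We set $\gap(c)=\#\big(c\cap(\beta\setminus\beta^\circ)\big)$. We call $c$ \emph{terminal} if $\dd(c,\beta)\le2$ or $c\cap\beta^\circ=\emptyset$.
\end{definition}

If $c$ has type $(m,r)$ and is not terminal, then $c$ and $\beta$ fill, and $m\ge0$.

\begin{lemma}\label{Lem:step}
Let $c$ be a non-terminal curve of type $(m,4)$. Then there are $j\in\{1,2\}$ and a curve $c'$, terminal or of type $(m-j,4)$, such that $\dd(c,c')\le2j$ and $\gap(c')\le\gap(c)+j$.
\end{lemma}

\begin{lemma}\label{Lem:distance}
Two transverse curves with $i\ge1$ intersection points are at distance at most $2+\log_2i$. They are at distance at most $2$ if $i\le\max(3,2g-2)$, and at most $3$ if $i=4$.
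\end{lemma}

These two lemmas imply the proposition. The curve $\alpha$ has type $(m,4)$ and $\gap(\alpha)=0$. Iterating Lemma~\ref{Lem:step}, we reach a terminal curve $c$ with $\dd(\alpha,c)\le2m+4$ and $\gap(c)\le m+2$. Lemma~\ref{Lem:distance} then gives $\dd(c,\beta)\le2+\log_2(m+2)$.

The proofs rely on three constructions and estimates: a surgery, a graph recording where labels change, and a bound on girths. A \emph{cycle} of a graph always means an embedded one.

\begin{lemma}\label{Lem:chords}
Suppose that $\xi$ and $\beta$ fill. Then there are $g-1$ disjoint arcs in $S\setminus\beta$, meeting $\xi$ exactly at their endpoints and all from the same side, such that every cycle in the union of $\xi$ and these arcs is non-contractible.
\end{lemma}

\begin{proof}
Co-orient $\xi$. The complementary discs of $\xi\cup\beta$ are polygons whose sides lie alternately on $\beta$ and on $\xi$. A side on $\xi$ is positive or negative according to the side of $\xi$ on which the polygon lies. In a polygon with $q\ge1$ positive sides, draw $q$ disjoint arcs, one parallel to each portion of the boundary between consecutive positive sides. Let $G^+$ be the union of $\xi$ and all these arcs, and define $G^-$ in the same way. Let $\Lambda^\pm$ be the image of $H_1(G^\pm,\Z/2)$ in $H_1(S,\Z/2)$.

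We claim that every loop in $S\setminus G^+$ is homotopic into $G^-$. An edge of $\beta\setminus\xi$ with two positive ends lies in a disc component of $S\setminus G^+$, so we may assume that the loop crosses no such edge. Slide each of its crossings with $\beta$ to a negative end of the corresponding edge. The loop becomes a concatenation of paths, each joining two negative sides of one polygon. Each such path is homotopic into $G^-$, which proves the claim.

By duality, the orthogonal of $\Lambda^+$ for the intersection form is the image of $H_1(S\setminus G^+,\Z/2)$. It is therefore contained in $\Lambda^-$, and one of the two spaces, say $\Lambda^+$, has dimension at least $g$. Each arc of $G^+$, closed up along $\xi$, defines a class in $\Lambda^+/\langle[\xi]\rangle$, and these classes span the quotient. Keep $g-1$ arcs with independent classes. Then every cycle other than $\xi$ is nonzero in homology.
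\end{proof}

Each of these cycles can be pushed to a curve disjoint from $\xi$, without creating intersections with $\beta$.

\begin{proof}[Proof of Lemma~\ref{Lem:distance}]
Call the curves $\xi$ and $\beta$. If they fill, their complement consists of $i+2-2g$ discs, so $i\ge2g-1$. In genus $2$ the value $i=3$ is also impossible. Indeed, the complement would be a single $12$-gon, whereas a filling pair in minimal position in genus $2$ has at least four intersection points \cite{AH}. This proves the bound $2$.

If they fill, one arc from Lemma~\ref{Lem:chords} forms two cycles with $\xi$, and one of them meets $\beta$ at most $i/2$ times. Pushing it off $\xi$ gives the other two bounds, by induction on $i$.
\end{proof}

In the next lemma, a \emph{branch point} of a graph is a vertex of degree at least $3$.

\begin{lemma}\label{Lem:jump}
Let $c$ be a non-terminal curve of type $(m,r)$. There is a finite graph $X\subset S$, without vertices of degree $0$ or $1$, such that:
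\begin{enumerate}
\item $X$ meets $c$ only at breaks, where an edge of $X$ crosses $c$, and every component of $S\setminus X$ meets $c$;
\item $X$ contains a non-contractible cycle;
\item every non-contractible cycle $\xi\subset X$ through $\ell$ branch points has type $(m-1,\ell)$ once its corners are smoothed, and $\gap(\xi)\le\gap(c)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ has several labels, they are carried by arcs. Enlarging them, we may assume that they all have the same index.

Mark the breaks, and mark one point on each edge of $\beta\setminus c$. Choose this point outside $\beta^\circ$ whenever the edge is not contained in $\beta^\circ$. In each complementary polygon of $c\cup\beta$, join a centre to all the marked points of the boundary. This gives a graph $X^0$ whose vertices are the centres, and each of whose edges passes through one marked point.

Each component of $S\setminus X^0$ retracts onto one component of $c$ minus the breaks, so the labels of $c$ extend to $S\setminus X^0$. By the choice of marked points, every unmarked point of $\beta^\circ$ is joined to $c$ within $\beta^\circ\setminus X^0$. Hence the extended labels contain $B$ along $\beta^\circ$.

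Let $X$ be the union of the closed edges of $X^0$ on whose two sides the labels differ. The labels extend to a parallel label over $S\setminus X$. Going around a centre shows that it cannot have degree $1$ in $X$. The first point is clear.

If all cycles of $X$ were contractible, $X$ would lie in a union of disjoint discs. The complement of these discs is connected and carries $\pi_1(S)$, so its label would extend to a parallel label over $S$. This is impossible, which proves the second point.

For the third point, place the breaks of $\xi$ at its branch points, which are off $\beta$. Between them, label $\xi$ by the intersection of the labels on its two sides. These are distinct and have the same index, so the intersection has index at most $m-1$. It contains $B$ at the points of $\xi\cap\beta^\circ$. Finally, $\xi$ meets $\beta$ only at marked points, and at most $\gap(c)+1$ edges of $\beta\setminus c$ meet $\beta\setminus\beta^\circ$.
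\end{proof}

We use the Moore bound of Alon, Hoory and Linial \cite{AHL}: if $y\ge1$, a graph with girth at least $\ell$ and average degree at least $1+y$ has at least
\[n_\ell(y)=\sum_{j=0}^{\ell-1}y^{\lfloor j/2\rfloor}\]
vertices. Loops and double edges count as cycles of length $1$ and $2$.

\begin{lemma}\label{Lem:girth}
Let $H$ be a graph with $V\le4g+4$ vertices, at least $\frac32V-4$ edges, and finite girth $\ell$. Let $\Gamma$ be obtained by adding $g-1$ edges to a cycle of length $\ell$. Then $\Gamma$ has a cycle of length at most $4$, unless $V=\ell=8$.
\end{lemma}

\begin{proof}
If $\ell\le7$, one added edge creates a cycle of length at most $4$. So suppose that $\ell\ge8$, that $V\ge9$, and that $\Gamma$ has girth at least $5$.

The Moore bound for $\Gamma$ reads $\ell\ge1+\big(2+2(g-1)/\ell\big)^2$. Hence $g\le3$ and $V\le16$ if $\ell=8$, while $g\le4$ and $V\le20$ if $\ell=9$. In general,
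\[V\le R_\ell:=8+2\ell\big(\sqrt{\ell-1}-2\big).\]

The Moore bound for $H$ gives $V\ge n_\ell(y)$ with $y=2-8/V>1$. The inequality $V\ge n_8(y)$ is equivalent to $(y-1)(y^3-y-2)\ge0$. It forces $y>3/2$, that is, $V>16$. This excludes $\ell=8$, and $n_9(3/2)>21$ excludes $\ell=9$.

If $\ell\ge10$, then $V\ge n_{10}(3/2)>26$, so $y>1.7$. Now $n_{10}(1.7)>37>28=R_{10}$, and for $l\ge10$ we have
\[n_{l+1}(1.7)-n_l(1.7)=1.7^{\lfloor l/2\rfloor}\ge l\ge3\sqrt l\ge R_{l+1}-R_l.\]
So $V>R_\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:step}]
Let $X$ be given by Lemma~\ref{Lem:jump}. Cutting $X$ at the breaks creates at most $8$ open ends. By Lemma~\ref{Lem:distance}, we are done with $j=1$ as soon as we find a non-contractible cycle of $X$ that has at most $4$ branch points and crosses $c$ at most $\max(3,2g-2)$ times. Call such a cycle \emph{good}.

\paragraph{First case:} some component of $X\setminus c$ contains a cycle.

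Let $H$ be this component with its $z\le8$ open ends removed. Every component of $S\setminus H$ meets the connected set $c$, so $S\setminus H$ is connected. Hence every cycle of $H$ is nonseparating. If $H$ contains no branch point of $X$, it is a good cycle.

Otherwise, regard $H$ as a graph whose $V$ vertices are these branch points. It has $E\ge(3V-z)/2$ edges. As $S\setminus H$ contains $c$, it is not a disc, so $2-2g\le V-E$. Therefore
\begin{equation}\label{Eq:count}
V\le4g-4+z.
\end{equation}
Let $\xi$ be a shortest cycle of $H$, of length $\ell$. It is disjoint from $c$ and has type $(m-1,\ell)$. If it is terminal, take $c'=\xi$.

If it is not, apply Lemma~\ref{Lem:chords} to $\xi$, with arcs ending away from the breaks. Collapse each of the $\ell$ labelled arcs of $\xi$, slightly shortened, to a vertex. We obtain a graph $\Gamma$ as in Lemma~\ref{Lem:girth}. Unless $V=\ell=8$, it has a cycle of length at most $4$. Push the corresponding curve off $\xi$ and call it $c'$. Put one break on each edge of $\Gamma$ that it follows, and transport the labels from $\xi$. Then $c'$ has type $(m-1,4)$, with $\dd(c,c')\le2$ and $\gap(c')\le\gap(\xi)$.

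If $V=\ell=8$, then $H=\xi$ and each vertex carries exactly one open end. The eight ends pair up into four chords of $\xi$ in $X$, each crossing $c$ once. A chord whose endpoints are not opposite gives a cycle with at most $4$ branch points that crosses $c$ once, and this cycle is good. If all chords join opposite vertices, consider the four cycles made of two consecutive chords and two edges of $\xi$. Their sum modulo $2$ is the nonseparating curve $\xi$. So one of them is non-contractible, and it is good.

\paragraph{Second case:} $X\setminus c$ is a union of $t$ trees.

A tree with $z$ open ends has at most $z-2$ branch points. So $t\le4$, and $X$ has at most $8-2t$ branch points.

Suppose $t=1$. Every break on $X$ closes a path of the tree into a cycle that crosses $c$ once, and is thus non-contractible. If there are at most $4$ branch points, this cycle is good. Otherwise the branch points span a tree with $5$ or $6$ vertices. Such a tree has a vertex of degree at most $2$ within distance $3$ of all the others. Indeed, take a leaf if the diameter is at most $3$, and a suitable interior vertex of a longest path otherwise. This vertex carries an open end, and the corresponding cycle is good.

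Suppose $t\ge2$. Collapsing the trees does not change the fundamental groups of the components of $X$. So there is a non-contractible cycle $\xi$ that visits each tree at most once. It has at most $4$ branch points and crosses $c$ at most $t$ times. It is good unless $g=2$ and $t=4$.

In this last situation $X$ has no branch point. So $\xi$ has type $(m-1,0)$, and $\dd(c,\xi)\le3$ by Lemma~\ref{Lem:distance}. We take $j=2$. If $\xi$ is terminal, set $c'=\xi$. Otherwise apply Lemma~\ref{Lem:jump} to $\xi$. The resulting graph is disjoint from $\xi$. By \eqref{Eq:count} with $z=0$, it has a nonseparating cycle $c'$ with at most $4$ branch points. This curve has type $(m-2,4)$, with $\dd(c,c')\le4$ and $\gap(c')\le\gap(c)+2$.
\end{proof}

The two inequalities of Theorem~\ref{ThA} are now established.

\section{Small translation lengths are seen in double covers}\label{Sec:double}

The upper bound in Theorem~\ref{ThB} follows from Theorem~\ref{ThA}. The lower bound rests on the following statement.

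\begin{proposition}\label{Prop:descent}
Suppose that a connected cover $\hat S$ of degree $d$ carries a nonzero integral class $\omega$ with $I(\omega)\subset(-1/M,1/M)$, where $M=50d$. Then $W_2(f)\le2d$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThB}]
The graph $C^\dagger(S)$ is $\delta$-hyperbolic with $\delta$ independent of $S$ \cite[Section~3]{BHW}. (That proof is written for smooth curves, which span an isometrically embedded $1$-dense subgraph.) An isometry $h$ of a $\delta$-hyperbolic geodesic space moves some point by at most $|h|+C(\delta)$ \cite[Chapter~10, \S6]{CDP}. So there is a universal integer $K\ge1$ such that, for each $n$, some nonseparating curve satisfies $\dd(\alpha,f^n(\alpha))\le n|f|+K$.

Set $d_0=2K+2$, and let $N\ge1$ be an integer with $51d_0N|f|\le1$. Proposition~\ref{Prop:lower}, with $n=51d_0N$, gives a cover of degree at most $d_0$ in which $f^N$ satisfies the hypothesis of Proposition~\ref{Prop:descent}. Hence $W_2(f)\le2d_0/N$.

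If $|f|=0$, let $N\to+\infty$. If $0<|f|\le1/(51d_0)$, the largest admissible $N$ gives $W_2(f)\le204d_0^2|f|$. So $\kappa=1/(204d_0^2)$ works in all cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
If $\rho(\hat f)$ lies in an affine hyperplane, Dirichlet's approximation theorem gives $w(\hat f)=0$. Otherwise the width of $\rho(\hat f)$ is a norm on cohomology, so $w(\hat f)>0$. There are finitely many double covers, and each $\rho(\hat f)$ projects onto $\rho(f)$. So the condition of the corollary means that $W_2(f)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:descent}]
We build a family of short paths along which $f$ moves slowly, and then find two curves that no short path joins.

\paragraph{Walls.} We may assume that $\omega$ is primitive, so that its $\Z$-cover $Y$ is connected and has two ends. Average a continuous height over many iterates of $\hat f$, multiply it by $M$, and smooth it. By \eqref{Eq:interval}, we get a function $u$ with
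\[u\circ T=u+M,\qquad|u\circ\hat f-u|<1,\]
and we can arrange that the integers are regular values.

Let $Y_j$ be the noncompact component of $\{u\le j\}$, together with the relatively compact components of its complement. Then
\[Y_j\subset\operatorname{int}Y_{j+1},\qquad T(Y_j)=Y_{j+M},\qquad\hat f^{\pm1}(Y_j)\subset Y_{j+1}.\]
Both $Y_j$ and its complement are connected neighbourhoods of an end. So the components of $\partial Y_j$ are non-contractible, and both sets contain two curves that cross once.

Up to $T$, there are $d$ maps $\pi:\tilde S\to Y$ of covers of $S$. Fix one of them, and call \emph{walls of level $j$} the components of $\pi^{-1}(\partial Y_j)$. These are disjoint separating lines. A point on such a wall is counted on the side of $\pi^{-1}(Y_j)$.

Suppose $\pi(x)\in Y_j\setminus Y_{j-1}$. By Lemma~\ref{Lem:link}, the points $x$ and $\tilde f(x)$ are joined within $\pi^{-1}(Y_{j+1})$, and also within $\pi^{-1}(Y\setminus Y_{j-2})$. So the walls that separate them have level $j-1$, $j$ or $j+1$. It follows that:
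\begin{itemize}
\item[$(*)$] the ordered sequence of walls separating $x$ from $\tilde f^n(x)$ is covered by $n+O(1)$ intervals, each involving at most three levels.
\end{itemize}

The sets $\partial Y_j$ project to a multicurve in $\hat S$. Isotope it so that each component is equidistant from its geodesic, at distance less than a small $\varepsilon$, and move the $Y_j$ accordingly. The isotopy moves points of $\tilde S$ by a bounded amount, so $(*)$ still holds. Here $O(1)$ is independent of $x$ and $n$.

\paragraph{Short paths.} Call a path in $S$, or a lift of it to $\tilde S$, \emph{short} if each of its lifts to $Y$ meets $\partial Y_j$ for at most three values of $j$. Paths of small diameter in $\tilde S$ are short, and so are small perturbations and small extensions of short paths. We claim that
\begin{itemize}
\item[$(**)$] $x$ and $\tilde f^n(x)$ are joined by a concatenation of $dn+O(1)$ short paths.
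\end{itemize}

Consider the geodesics followed by the walls of all $d$ maps $\pi$, and add the lifts of a filling closed geodesic of $S$. They cut $\tilde S$ into compact convex cells, finitely many up to $\pi_1(S)$. Choose equivariantly a centre in each cell. Join the centres of adjacent cells, equivariantly, by an arc that crosses their common side once and orthogonally. For small $\varepsilon$, this arc meets only the walls that follow that side, and meets each of them once.

A generic geodesic segment from a point near $x$ to a point near $\tilde f^n(x)$ crosses a sequence of cells. The corresponding arcs form a path that meets each wall at most once. For each $\pi$, property $(*)$ cuts this path into $n+O(1)$ pieces involving at most three levels. The common refinement of these $d$ subdivisions proves $(**)$.

\paragraph{Two distant curves.} We use the classical study of a neighbourhood of a shortest loop. Let $c$ be a non-contractible loop in $S$ that is a concatenation of the least possible number $\nu$ of short paths. We may take it piecewise smooth and generic, so that its image contains a curve $\alpha$. Let $U_i$ be the set of points joined to $c$ by $i$ short paths. It is open and connected, and $\overline{U_1}\subset U_2$.

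Suppose that $U_2$ carries $\pi_1(S)$. Subdividing loops of $U_2$, we see that $\pi_1(S)$ is generated by $c$ and by loops made of two subpaths of $c$ and one \emph{bridge}. Here a bridge is a concatenation of four short paths with both endpoints on $c$.

A bridge can be closed up along $c$ into a loop of at most $\nu/2+5$ short paths. If $\nu>10$, all these loops are contractible and $\pi_1(S)$ is cyclic, which is absurd. So $\nu\le10$, and $\pi_1(S)$ is generated by loops made of at most $14$ short paths.

Along a lift of a short path, the function $\eta(y)=\min\{j:y\in Y_j\}$ changes by at most $3$. So it changes by at most $42$ along any lift of a generator. On the fibre over the base point, $\eta$ takes at most $d$ values modulo $M$, so two consecutive values differ by at least $50$. This contradicts the connectedness of $Y$.

Hence $U_2$ does not carry $\pi_1(S)$. Take a compact connected subsurface of $U_2$ containing $\overline{U_1}$ in its interior. Its complement is not a union of discs, so its boundary contains a curve $\beta$. No short path meets both $\alpha$ and $\beta$. If one of these curves is separating, replace it by a nonseparating curve on the side away from the other; the property persists.

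Finally, consider the chain cover of the $2$-periodic sequence $\dots,\alpha,\beta,\alpha,\beta,\dots$. Along a short path the sheet number changes by at most $1$. By $(**)$, the lift of $f^n$ changes the height by at most $dn/2+O(1)$. So a cover of degree at most $2$ has a nonzero class whose interval lies in $[-d/2,d/2]$. This gives $W_2(f)\le2d$.
\end{proof}

\section{The constants are optimal}\label{Sec:examples}

Write $S$ as a disc $D$ with $2g$ bands and a closing disc, the bands $i$ and $i+g$ forming the $i$-th handle. The union $A_i$ of $D$ and band $i$ is an annulus, and the cores $s_i$ of these annuli generate $\pi_1(S)$. Close up the cocore of band $i$ through the closing disc, to get a curve $c_i$. Then $c_i$ misses $A_j$ for $j\ne i$. As $g\ge2$, we can arrange that $c_i\cap c_{i+1}=\emptyset$, with indices taken modulo $2g$.

Let $\mathcal E$ be a finite interval of integers containing $0$. Take a square $Q$ in the interior of $D$, with disjoint horizontal strips $Q_e$ and disjoint vertical strips $Q'_e$, for $e\in\mathcal E$. We choose a horseshoe map $h_i$, supported in $A_i$, that sends each $Q_e$ affinely onto $Q'_e$, preserves the horizontal direction there, and moves $Q_e$ along $s_i^e$.

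To build it, use coordinates $A_i=\R/\Z\times[0,1]$ in which $c_i\cap A_i=\{x=0\}$, and set $h_i=h''\circ\sigma\circ h'$ with $\sigma(x,y)=(x+\psi(y),y)$. The function $\psi$ vanishes near $0$ and $1$, takes values in the convex hull of $\mathcal E$, and equals each $e\in\mathcal E$ on some interval. The maps $h'$ and $h''$ are supported in the disc $A_i\setminus c_i$. The first sends $Q_e$ into the region where $\psi=e$, and the second sends $h'(Q_e)$ onto $Q'_e$ as required.

Set $f=h_{2g}\circ\dots\circ h_1$. Every sequence of words $s_1^{e_1}\cdots s_{2g}^{e_{2g}}$, with exponents in $\mathcal E$, is followed by an orbit of $f$ that stays in $Q$.

\paragraph{First example:} $\mathcal E=\{0,1\}$.

In the $\Z$-cover dual to $c_1$, number the domains between consecutive lifts of $c_1$. The map $h_1$ increases this number by $0$ or $1$, and the other $h_i$ preserve it. So $W(f)\le1$.

Let $\alpha$ be a nonseparating curve containing a diagonal $\Delta$ of $Q$. In a connected cover of degree at most $n$, any lift of $Q$ can be reached from any other by a positive word in the $s_i$ of length at most $n$. The points that follow this word during $n$ iterates include a horizontal strip, which $f^n$ maps onto a vertical strip. So the image under $\hat f^n$ of any lift of $\Delta$ meets every lift of $\Delta$. Thus every lift of $f^n(\alpha)$ meets every lift of $\alpha$.

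Now take a path of nonseparating curves of length $l\ge1$ from $\alpha$ to $f^n(\alpha)$, and complete it by empty terms. Its chain cover has a component of degree at most $l+2$ that contains disjoint lifts of these two curves. Hence $l+2>n$, and $|f|\ge1$. Since $|f|\le W(f)$, we get $|f|=W(f)=1$.

\paragraph{Second example:} $\mathcal E=\{-2,\dots,2\}$.

Extend $(h_t)$ periodically, and set $P_t=h_t\circ\dots\circ h_1$ and $r=2g-1$. The factors $h_t$ with $jr<t\le(j+1)r$ all fix $c_{-j}$. So the curve
\[\alpha_j=P_{jr}^{-1}(c_{-j})=P_{(j+1)r}^{-1}(c_{-j})\]
is disjoint from $\alpha_{j+1}$. As $\alpha_{2g}=f^{-r}(\alpha_0)$, we get $|f|\le\frac{2g}{2g-1}$.

We now show that $W(f)\ge4$. Consider a connected cover of degree $d$ and a nonzero integral class $\omega$ on it. The preimage of the wedge of the $s_i$ is a graph with $d$ vertices that carries the homology of the cover. So it has a cycle, of length at most $d$, on which $\omega\ge1$. Write this cycle as a cyclic word $s_{i_1}^{e_1}\cdots s_{i_q}^{e_q}$, with nonzero exponents and distinct consecutive indices.

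Suppose $q\ge2$. An orbit can follow the syllable $s_i^e$ during $\lceil|e|/2\rceil$ consecutive iterates. It can start the next syllable during the last of these iterates if the next index is larger, and during the following iterate otherwise. So there are orbits that turn around the cycle forwards and backwards, in respective times per turn
\begin{align*}
t_+&=\sum_j\big(\lceil|e_j|/2\rceil-1\big)+\#\{j:i_{j+1}<i_j\},\\
t_-&=\sum_j\big(\lceil|e_j|/2\rceil-1\big)+\#\{j:i_{j+1}>i_j\}.
\end{align*}
Their sum is $\sum_j(2\lceil|e_j|/2\rceil-1)\le\sum_j|e_j|\le d$. If $q=1$, we can achieve average times $t_\pm=|e_1|/2$, and again $t_++t_-\le d$.

The length of $I(\omega)$ is therefore at least
\[\frac1{t_+}+\frac1{t_-}\ge\frac4{t_++t_-}\ge\frac4d.\]
Hence $W(f)\ge4$, and $0<|f|\le\frac g{4g-2}W(f)$. The proof of Theorem~\ref{ThA} is complete.\hfill\qedsymbol

\small
\begin{thebibliography}{BHMMW}

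\bibitem[AHL]{AHL} N.~Alon, S.~Hoory and N.~Linial, \emph{The Moore bound for irregular graphs}, Graphs Combin. \textbf{18} (2002), 53--57.

\bibitem[AH]{AH} T.~Aougab and S.~Huang, \emph{Minimally intersecting filling pairs on surfaces}, Algebr. Geom. Topol. \textbf{15} (2015); arXiv:1312.0913.

\bibitem[APT]{APT} T.~Aougab, P.~Patel and S.~J.~Taylor, \emph{Covers of surfaces, Kleinian groups, and the curve complex}, arXiv:1810.12953.

\bibitem[BHMMW]{BHMMW} J.~Bowden, S.~Hensel, K.~Mann, E.~Militon and R.~Webb, \emph{Rotation sets and actions on curves}, Adv. Math. \textbf{408} (2022); arXiv:2104.11217.

\bibitem[BHW]{BHW} J.~Bowden, S.~Hensel and R.~Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. \textbf{35} (2022); arXiv:1909.07164.

\bibitem[CDP]{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

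\bibitem[FHL]{FHL} F.~Fanoni, S.~Hensel and F.~Le Roux, \emph{Approximating stable translation lengths on fine curve graphs}, arXiv:2601.03412.

\bibitem[GT]{GT} A.~Garc\'ia-Sassi and F.~Tal, \emph{Essential factors for surface homeomorphisms}, arXiv:2610.16743.

\bibitem[GM]{GM} P.-A.~Guih\'eneuf and E.~Militon, \emph{Hyperbolic isometries of the fine curve graph of higher genus surfaces}, arXiv:2311.01087.

\bibitem[He]{Hempel} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem[HL]{HL} S.~Hensel and F.~Le Roux, \emph{Rotation sets and axes in the fine curve graph for torus homeomorphisms}, arXiv:2509.26156.

\bibitem[RS]{RS} K.~Rafi and S.~Schleimer, \emph{Covers and the curve complex}, Geom. Topol. \textbf{13} (2009); arXiv:math/0701719.

\end{thebibliography}

\end{document}
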